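\documentclass[10pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\centerline{\large\bf Classification of Subgroup Mixable Efficacy Measures,}
\centerline{\large\bf with the Price of Logic for Time-to-Event Outcomes}
\vspace{.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT. An efficacy measure is logic-respecting if its value in a mixture of subgroups always lies between its values in the subgroups. The property has usually been checked one measure at a time. We study all functions of two survival curves at once, with no assumption of continuity, monotonicity or functional form. We show that every testable conclusion drawn from a logic-respecting measure is, apart from ties, a comparison of two means. A logic-respecting measure that is also rank-based can use only one of three summaries: the survival rates at the end of follow-up, or the ratio of the event densities at the first or at the last instant. Exactly one logic-respecting measure equals the Hazard Ratio under proportional hazards. It is the Hazard Ratio at time zero, about which no test is informative. Finally, we find the exact price of model-free logic in uncensored Weibull trials. When shape and scale are unrestricted, the worst-case sample size is at least $\pi^2/6$ times that of the log-rank test, and the ratio of geometric means attains this factor. The lower bound holds under any independent censoring.}

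\section{Three Motivating Questions, with An Example}

A randomized trial of a targeted therapy reports efficacy in several biomarker subgroups and in the population they form together. These numbers are hard to interpret unless the overall value lies between the subgroup values. Ding, Lin and Hsu (2014) built \emph{subgroup mixable estimation} on this requirement, and measures that meet it are now called \emph{logic-respecting} (Lin et al., 2019; Liu et al., 2022). The notion is closely related to collapsibility (Didelez and Stensrud, 2022), and for $2\times2$ tables it goes back to Good and Mittal (1987).

Differences and ratios of means are known to be logic-respecting, while the odds ratio and the Hazard Ratio (HR) are not. Xu, Han and Friede (2026) give a recent account. There are also characterizations within restricted classes, such as link functions of regression models (Gail, Wieand and Piantadosi, 1984) and contrasts of two means (Colnet et al., 2023). The measures most used for survival data lie outside these classes, because they compare two whole curves.

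\subsection{A motivating example}

Ding et al.\ discuss a lung cancer trial (Spigel et al., 2013) in which the patients with MET expression 2+ and 3+ had estimated HRs of $0.468$ and $0.339$. The two groups together had an estimated HR of $0.53$.

Such behavior persists with perfect balance and unlimited data, and it is not confined to the HR. Write $Rx$ for treatment and $C$ for control, and take two equally prevalent subgroups with exponential survival times. If the hazards under $(Rx,C)$ are $(1,2)$ and $(4,8)$, the win ratio is $2$ in each subgroup and $23/13$ in the mixture. If instead the medians under $(Rx,C)$ are $(2,1)$ and $(3,2)$, the difference of medians is $1$ in each subgroup. The mixture medians solve $2^{-t/2}+2^{-t/3}=1$ and $2^{-t}+2^{-t/2}=1$, so their difference is $2.434-1.388=1.046$. The assertion about the \emph{difference} of medians in Theorem 3.1 of Ding et al.\ (2014) is therefore incorrect. Their conclusion for the ratio of medians in the Weibull model is not affected.

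\subsection{Three separate questions}

The first question is which measures are logic-respecting. Theorem \ref{thm:test} describes those that can be tested, and Theorem \ref{thm:rank} describes those that depend on the event times only through their order.

The second question is whether the HR can be repaired. Many summaries reduce to the HR under proportional hazards (PH), and one might hope that a well-chosen one respects logic. Theorem \ref{thm:hr} shows that exactly one does, and that it is useless for inference. Approximate agreement with the HR does not help.

The third question is what logic costs. Giving up the HR means giving up the log-rank test. Theorem \ref{thm:price} determines the smallest worst-case loss of efficiency over \emph{all} logic-respecting measures and \emph{all} valid tests.

\section{Principle of Mixable Verdicts}

Our arguments rest on one reformulation:
\begin{quote}
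\it A measure is logic-respecting exactly when no comparison of it with a cutoff can be overturned by pooling two subgroups that agree.
\end{quote}

\subsection{Use of verdicts to express logic}

Fix a follow-up time $\tau<\infty$, and record event times beyond $\tau$ as $\infty$. A \emph{population} is a pair $x=(f^{Rx},f^C)$ of continuous, strictly positive functions on $[0,\tau]$, each with integral less than $1$. These are the event-time densities in the two arms, and $S(t)=1-\int_0^tf$ is the corresponding survival function. The set $\X$ of populations is an open convex subset of $C[0,\tau]^2$. Balls refer to the supremum norm unless we say otherwise.

Under randomization, pooling subgroups $x$ and $y$ with prevalences $\gamma$ and $1-\gamma$ gives $\gamma x+(1-\gamma)y$. An \emph{efficacy measure} is any function $\theta:\X\to\mathbb R$. It is \emph{logic-respecting} if
\[
\min\{\theta(x),\theta(y)\}\le\theta(\gamma x+(1-\gamma)y)\le\max\{\theta(x),\theta(y)\}
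\]
for all $x,y\in\X$ and $\gamma\in[0,1]$. A measure defined on a larger class of distributions is covered by restriction.

A \emph{verdict} is a partition $(A,B)$ of $\X$ into two nonempty sets. It is \emph{mixable} if both sets are convex. A verdict that is not mixable exhibits Simpson's paradox in a perfectly balanced trial: two subgroups receive the same verdict and their mixture receives the opposite one. Call $c$ a \emph{threshold} of $\theta$ if $(\{\theta>c\},\{\theta\le c\})$ is a verdict. Then $\theta$ is logic-respecting if and only if all these verdicts are mixable.

A \emph{separating function} for $(A,B)$ is a nonconstant function
\begin{equation}\label{eq:ell}
\ell(x)=m_1(f^{Rx})+m_0(f^C)+\kappa
\end{equation}
that is nonnegative on $A$ and nonpositive on $B$. Here $m_1,m_0$ are finite signed measures on $[0,\tau]$, $\kappa$ is a constant, and $m(f)=\int f\,dm$. Thus $\ell>0$ implies $A$ and $\ell<0$ implies $B$. Only the ties $\ell=0$ are left undecided.

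\begin{lem}\label{lem:sep}
If $(A,B)$ is mixable and one of $A,B$ contains a ball, then a separating function exists. It takes both signs on $\X$ and is unique up to a positive factor.
\end{lem}

\begin{proof}
Existence follows from the Hahn--Banach separation theorem and the Riesz representation theorem. A nonconstant affine function has no extremum on the open set $\X$, so $\ell$ takes both signs. Every point of $\X\cap\{\ell=0\}$ is a limit of points of $A$ and of points of $B$, so any other separating function $\ell'$ vanishes there. This set is nonempty and relatively open in the hyperplane $\{\ell=0\}$. Hence $\ell'$ is a multiple of $\ell$, and the multiple is positive.
\end{proof}

The passage from betweenness to hyperplanes is familiar in utility theory (Dekel, 1986; Chew, 1989) and in the theory of elicitable functionals (Steinwart et al., 2014), where continuity is assumed. We assume none. In each problem below we produce the required ball from the statistical hypotheses.

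\subsection{Verdicts that can be tested - the `general' case}

Say that $A$ can be \emph{confirmed} if, for some $n$, there are a test $\varphi$ based on $n$ patients per arm and a point $x\in A$ with $E_x\varphi>\sup_{y\in B}E_y\varphi$. Define confirmation of $B$ in the same way. A verdict is \emph{testable} if both sides can be confirmed. This is a weak demand: power must exceed size at one alternative and one sample size. Further independent censoring only randomizes the data, so it cannot make a verdict testable.

\begin{thm}\label{thm:test}
Every mixable and testable verdict has a separating function of the form
\begin{equation}\label{eq:means}
\ell(x)=E\,a(T^{Rx})-E\,b(T^C),
\end{equation}
where $a,b$ are bounded measurable functions on $[0,\tau]\cup\{\infty\}$. Conversely, if \eqref{eq:means} takes both signs on $\X$, then $(\{\ell>0\},\{\ell\le0\})$ is mixable and testable.
\end{thm}

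Remark. The scores $a,b$ may change with the threshold. For the ratio of restricted mean survival times at threshold $c$, they are $\min(t,\tau)$ and $c\min(t,\tau)$. The link between testability and denseness used below is that of Bahadur and Savage (1956).

\begin{proof}
Let $\|\cdot\|_1$ be the sum of the $L^1$ norms in the two arms. For every test,
\begin{equation}\label{eq:lip}
|E_x\varphi-E_y\varphi|\le n\|x-y\|_1 .
\end{equation}
Testability thus gives $x\in A$ and $x'\in B$ such that all populations close to $x$ in $\|\cdot\|_1$ lie in $A$, and all those close to $x'$ lie in $B$. In particular Lemma \ref{lem:sep} applies.

For a sufficiently small fixed $\epsilon>0$ and every continuous $h\ge0$ with $\int h=\epsilon$, we have $x+(h,0)\in A$ and $x'+(h,0)\in B$. Hence $-\ell(x)\le m_1(h)\le-\ell(x')$. It follows that $|m_1(h)|\le M\int h$ for a constant $M$ and all continuous $h\ge0$, so $m_1$ has a bounded density. The same holds for $m_0$. Take $a=dm_1/dt+\kappa$ and $b=-dm_0/dt$ on $[0,\tau]$, with $a(\infty)=\kappa$ and $b(\infty)=0$.

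For the converse, convexity is clear. By Chebyshev's inequality the sample version of \eqref{eq:means} is uniformly consistent, which gives both tests.
\end{proof}

\section{Subgroup Mixable Measures for Time-to-event Outcomes}

\subsection{Measures that do not depend on the time scale}

A \emph{time change} is a continuously differentiable bijection $g$ of $[0,\tau]$ with $g'>0$. It replaces each density $f$ by $f_g=(f\circ g)g'$, and hence a population $x$ by $x_g$. A measure or verdict is \emph{rank-based} if it is unchanged by every time change. Examples are the large-sample limit of the Cox estimator with follow-up $\tau$, the Mann--Whitney parameter, and the win ratio (Pocock et al., 2012). A rank-based measure of the entire curves is covered by fixing a common conditional distribution after $\tau$.

Define the three summaries
\[
Z(x)=\big(S^{Rx}(\tau),S^C(\tau)\big),\qquad R_0(x)=\frac{f^{Rx}(0)}{f^C(0)},\qquad R_\tau(x)=\frac{f^{Rx}(\tau)}{f^C(\tau)} .
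\]
Note that $R_0$ is the HR at time zero.

\begin{thm}\label{thm:rank}
\begin{enumerate}
\item[(i)] Every mixable rank-based verdict has a separating function of one of the following forms, where $r>0$:
\[
\text{(a) an affine function of }Z;\qquad
\text{(b) }\pm\{f^{Rx}(0)-rf^C(0)\};\qquad
\text{(c) }\pm\{f^{Rx}(\tau)-rf^C(\tau)\}.
\]
\item[(ii)] If $\theta$ is logic-respecting and rank-based, then all its thresholds have the same form. Outside a countable union of hyperplanes, $\theta$ is a function of $Z$ alone, of $R_0$ alone, or of $R_\tau$ alone. There is no exceptional set if $\theta(\gamma x+(1-\gamma)y)$ is continuous in $\gamma\in[0,1]$ for all $x,y$.
\item[(iii)] In forms (b) and (c), neither side of the verdict can be confirmed.
\end{enumerate}
\end{thm}

Remark. All three forms occur: take $S^{Rx}(\tau)-S^C(\tau)$, $R_0$ and $R_\tau$. Apart from ties, then, a testable rank-based rule avoids Simpson's paradox only by reducing the outcome to ``alive at $\tau$ or not''. Aggregation paradoxes for particular rank procedures are known (Haunsperger and Saari, 1991). The closest general result we know is in social choice, where d'Aspremont and Gevers (1977) show that separable, ordinally invariant welfare orderings are decided by the worst-off or the best-off individuals. They assume a transitive and monotone ordering. Here the two arms may be compared in any way.

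\begin{proof}
\emph{Step 1: one side contains a ball.} For $z=(p,q)\in(0,1)^2$, let $L(z)$ be the set of populations $zw=(pw,qw)$, where $w$ is a continuous positive probability density on $[0,\tau]$. Each such $w$ is obtained from $w_0\equiv1/\tau$ by the time change $g(t)=\tau\int_0^tw$. Hence $L(z)$ lies entirely in $A$ or entirely in $B$.

Take five points of $(0,1)^2$ with no three collinear. For three of them, $z_1,z_2,z_3$, the sets $L(z_j)$ lie on the same side. We may assume that $z_1,z_2$ are linearly independent. Let $x$ be close to $(z_1+z_2+z_3)w_0/3$. Then $z=\int_0^\tau x(t)\,dt$ equals $\sum\gamma_jz_j$, where the $\gamma_j$ sum to $1$ and are close to $1/3$. Write $x(t)-zw_0=e_1(t)z_1+e_2(t)z_2$. The functions $e_1,e_2$ are continuous, uniformly small, and have integral zero. Therefore
\[
x=\gamma_1z_1(w_0+e_1/\gamma_1)+\gamma_2z_2(w_0+e_2/\gamma_2)+\gamma_3z_3w_0
\]
is a mixture of members of $L(z_1),L(z_2),L(z_3)$. That side of the verdict contains a ball.

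\emph{Step 2: the separating function.} Let $\ell$ be as in \eqref{eq:ell}. For each time change $g$, the function $x\mapsto\ell(x_g)$ also separates, so it equals $\chi(g)\ell$ for some $\chi(g)>0$. Thus $\kappa=\chi(g)\kappa$, and each of $m_1,m_0$ satisfies
\begin{equation}\label{eq:eig}
m(f_g)=\chi(g)\,m(f)\qquad\text{for all }f\in C[0,\tau].
\end{equation}
Let $m$ be a nonzero one of these two measures. Taking $f=1$ gives $m(g')=\chi(g)m(1)$. The derivatives $g'$ are all the positive continuous functions with integral $\tau$, and they span $C[0,\tau]$. Hence $m(1)\ne0$, and we normalize $m(1)=1$. Then $m(g')>0$ for every $g$, so $m$ is a probability measure.

By \eqref{eq:eig}, every time change maps the support of $m$ onto itself. The support is therefore either contained in $\{0,\tau\}$ or equal to $[0,\tau]$. In the first case, an atom at $0$ forces $\chi(g)=g'(0)$ for all $g$, and an atom at $\tau$ forces $\chi(g)=g'(\tau)$ for all $g$. These cannot both hold, so $m=\delta_0$ or $m=\delta_\tau$.

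In the second case, let $h$ be continuous with integral zero, and suppose it vanishes near one endpoint. For small $\epsilon$, the time change with $g'=1+\epsilon h$ is the identity near that endpoint. Applying \eqref{eq:eig} to a nonzero $f\ge0$ supported there gives $\chi(g)=1$. Thus $m(1+\epsilon h)=1$, that is, $m(h)=0$. Every continuous function with integral zero is a sum of two such functions $h$. So $m$ is uniform and $\chi\equiv1$.

The three possibilities have different functions $\chi$. Hence $m_1$ and $m_0$ are multiples of the same measure, and $\kappa=0$ unless that measure is uniform. Since $\ell$ takes both signs, this proves (i).

\emph{Step 3: all thresholds together.} Let $c<c'$ be thresholds with separating functions $\ell_c,\ell_{c'}$. If $\ell_{c'}(x)>0$, then $\theta(x)>c'>c$, and so $\ell_c(x)\ge0$. The summaries $Z,R_0,R_\tau$ can be prescribed independently of one another. If the two forms differed, we could therefore choose $x$ with $\ell_{c'}(x)>0>\ell_c(x)$, a contradiction.

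Now $\theta(x)=\sup\{c\in\mathbb Q:\theta(x)>c\}$. Off the hyperplanes $\{\ell_c=0\}$ with $c$ rational, this is determined by the signs of the $\ell_c(x)$, and hence by the one summary. If $\theta$ is continuous in the prevalence, then a point with $\ell_c=0$ has $\theta\le c$, being the endpoint of a segment on which $\ell_c<0$. Thus $\{\theta>c\}=\{\ell_c>0\}$, and no exceptions remain. This proves (ii).

Finally, $R_0$ or $R_\tau$ can be given any positive value by a change that is arbitrarily small in $\|\cdot\|_1$. In forms (b) and (c) both sides are thus $\|\cdot\|_1$-dense, and (iii) follows from \eqref{eq:lip}.
\end{proof}

\subsection{Measures that agree with the Hazard Ratio}

We now drop rank invariance. Let $\PH(c)$ be the set of populations with $S^{Rx}=(S^C)^c$.

\begin{thm}\label{thm:hr}
\begin{enumerate}
\item[(i)] Let $0<c<c'<1$. Let $(A,B)$ be a mixable verdict with $\PH(c')\subset A$ and $\PH(d)\subset B$ for all $0<d\le c$. Then there is $r\in[c,c']$ such that $R_0>r$ implies $A$ and $R_0<r$ implies $B$. Neither side of the verdict can be confirmed.
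\item[(ii)] The measure $R_0$ is the only logic-respecting measure that equals $c$ on $\PH(c)$ for every $c>0$.
\end{enumerate}
\end{thm}

Remark. Part (ii) excludes every average HR (Kalbfleisch and Prentice, 1981; Schemper, Wakounig and Heinze, 2009), the ratio of cumulative hazards, and the reciprocal of the win ratio. It also excludes any future summary of this kind. Part (i) is much stronger. Suppose that some cutoff of a logic-respecting measure merely distinguishes $\mathrm{HR}\le0.1$ from $\mathrm{HR}=0.9$, whatever the baseline. Then that cutoff is decided at time zero.

The role of time zero in identifying frailty models is due to Elbers and Ridder (1982). Step 2 below uses the observation of Hougaard (1986) that a positive stable frailty preserves PH while changing the HR. Those results concern frailty models. The present statement determines the measure on every population.

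\begin{proof}
\emph{Step 1: $B$ contains a ball.} Fix $d_1\ne d_2$ in $(0,c]$, and put
\[
\Psi(u,v)=\tfrac12\big(u^{d_1}+v^{d_2},\;u+v\big).
\]
This map fixes $(1,1)$, where its Jacobian determinant is $(d_1-d_2)/4\ne0$. It has a smooth inverse near that point. For small $\epsilon>0$, let $x_0$ be the population with survival curves $\Psi(1-\epsilon t,1-\epsilon t)$.

If $x$ is close to $x_0$, then $(U,V)=\Psi^{-1}(S^{Rx},S^C)$ is close to $(1-\epsilon t,1-\epsilon t)$ in the $C^1$ norm, and $U(0)=V(0)=1$. So $U$ and $V$ are survival functions with continuous positive densities, and they are positive at $\tau$. The population $x$ is the equal mixture of the populations with curves $(U^{d_1},U)$ and $(V^{d_2},V)$. Hence $x\in B$, and Lemma \ref{lem:sep} supplies $\ell$.

\emph{Step 2: $\ell$ vanishes on many PH pairs.} We have $\ell\le0$ on $\PH(c)$ and $\ell\ge0$ on $\PH(c')$. By continuity, both inequalities persist when the control density $f$ is only nonnegative. Taking $f=0$ gives $\kappa=0$.

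Let $f\ge0$ be continuous with $f(0)=0$ and $\int f<1$, and let $S$ be its survival function. Define $a\in(0,1)$ by $c'=c^a$. Let $W$ be a positive stable variable, with $Ee^{-sW}=e^{-s^a}$. The function $H=(-\log S)^{1/a}$ is continuously differentiable, and
\[
S=Ee^{-WH},\qquad S^{c'}=Ee^{-cWH}.
\]
Let $x'$ be the pair of densities of $(S^{c'},S)$, and let $x_W$ be that of $(e^{-cWH},e^{-WH})$. Then $x'(t)=E\,x_W(t)$ at every $t$. Where $H(t)>0$, this follows by differentiating under the expectation. Where $H(t)=0$, we have $f(t)=0$ and $H'(t)=0$, so both sides vanish.

Apply Tonelli's theorem to the positive and negative parts of $m_1$ and $m_0$. It gives $\ell(x')=E\,\ell(x_W)\le0$, because $x_W$ has HR $c$. Since $x'$ has HR $c'$, we conclude that $\ell(x')=0$.

\emph{Step 3: only time zero remains.} Let $f\ge0$ be continuous with $f(0)=0$, and put $F(t)=\int_0^tf$. Apply Step 2 to $\epsilon f$. The treated density is $c'(1-\epsilon F)^{c'-1}\epsilon f$, so
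\[
0=\epsilon\{c'm_1(f)+m_0(f)\}+\epsilon^2c'(1-c')\,m_1(Ff)+O(\epsilon^3).
\]
Thus $c'm_1(f)+m_0(f)=0$ and $m_1(Ff)=0$.

Let $f_1$ be a continuous probability density supported in $(0,\delta)$, and let $f_2\ge0$ be continuous and supported in $(\delta,\tau]$. Then $F_2f_1=0$ and $F_1f_2=f_2$. Applying $m_1(Ff)=0$ to $f_1$, $f_2$ and $f_1+f_2$ gives $m_1(f_2)=0$. As $\delta$ is arbitrary, $m_1$ is concentrated at $0$, and hence so is $m_0$.

Therefore $\ell=b_1f^{Rx}(0)+b_0f^C(0)$, with $b_1c+b_0\le0\le b_1c'+b_0$. Since $\ell$ is nonconstant, $b_1>0$, and $r=-b_0/b_1$ lies in $[c,c']$. As in Theorem \ref{thm:rank}(iii), neither side can be confirmed. This proves (i).

\emph{Step 4: uniqueness.} The measure $R_0$ is a ratio of positive linear functions, so it is logic-respecting, and it equals $c$ on $\PH(c)$. Let $\theta$ be any measure with these two properties.

For $c<1$, apply (i) to $(\{\theta>c\},\{\theta\le c\})$ and let $c'\downarrow c$. This shows that $R_0>c$ implies $\theta\ge c$, and that $R_0<c$ implies $\theta\le c$. For $c>1$, interchange the arms and apply (i) to $(\{\theta<c\},\{\theta\ge c\})$, with $1/c$ in place of $c$. The same two implications follow. They hold for every positive $c\ne1$, so $\theta=R_0$.
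\end{proof}

\subsection{The price of logic in power}\label{sec:price}

The preceding results force a choice of time scale. We now ask how good the best choice can be in the Weibull setting of Ding et al. For this purpose we work on the whole time axis.

Let $Y$ be a standard exponential variable, and let $w_{\lambda,k}$ be the density of $\lambda Y^{1/k}$. Let $\D$ be the set of continuous positive probability densities on $(0,\infty)$ that are bounded by a multiple of some Weibull density. Direct comparison of the densities shows that
\begin{equation}\label{eq:dom}
w_{\lambda,k}/w_{\lambda_0,k_0}\ \text{ is bounded whenever }\lambda\le\lambda_0\text{ and }k\ge k_0 .
\end{equation}
In particular $\D$ is convex. Let $(A,B)$ be a partition of $\D^2$ into convex sets, with $(f,f)\in B$ for all $f$. We read $A$ as ``$Rx$ is better''. Every logic-respecting measure that has a fixed value when the two arms agree gives such a verdict.

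The trial has $n$ patients per arm. Censoring is independent, with the same distribution on $(0,\infty]$ in both arms. Let $q(w)$ be the probability of observing an event whose time has density $w$. Let $\mathcal V$ be the space of continuous, compactly supported functions on $(0,\infty)$ with integral zero.

Fix a level $\alpha\in(0,1)$. Call tests $\varphi_n$ \emph{valid} if $\limsup E\varphi_n\le\alpha$ along every sequence $(w+d_1/\sqrt n,\,w+d_0/\sqrt n)$ that lies eventually in $B$, where $w$ is Weibull and $d_1,d_0\in\mathcal V$. Any tests of $B$ with uniform asymptotic level $\alpha$ are valid.

Fix $h>0$, and consider the PH alternative with control density $w$ and HR $e^{-h/\sqrt n}$. The one-sided log-rank test has limiting power $\Phi(h\sqrt{q(w)/2}-z_\alpha)$, where $\Phi(z_\alpha)=1-\alpha$. We say that $\varphi_n$ has \emph{efficiency at least $\eta$ at $w$} if the lower limit of its power is at least $\Phi(h\sqrt{\eta q(w)/2}-z_\alpha)$. Thus $1/\eta$ is a ratio of sample sizes.

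For $r>-1/2$, define
\[
\eta(r)=\mathrm{Corr}^2(Y^r,Y)=\frac{r^2\,\Gamma(1+r)^2}{\Gamma(1+2r)-\Gamma(1+r)^2},\qquad
\eta(0)=\mathrm{Corr}^2(\log Y,Y)=\frac6{\pi^2}.
\]
This function is continuous. Gauss's formula $\Gamma(1+2r)/\Gamma(1+r)^2=\sum_{j\ge0}\binom rj^2$ gives
\[
\frac1{\eta(r)}=\sum_{j\ge1}\frac1{j^2}\prod_{i=1}^{j-1}\Big(1-\frac ri\Big)^2 .
\]
Hence $\eta(r)\le\eta(0)$ for $r<0$, and $\eta(r)\to0$ as $r\to\infty$. For a nonempty set $\K\subset(0,\infty)$ of shapes, put
\begin{equation}\label{eq:star}
\eta^*(\K)=\max_{p\ge0}\ \inf_{k\in\K}\ \eta(p/k).
\end{equation}
The maximum exists because the infimum is upper semicontinuous in $p$ and tends to $0$ as $p\to\infty$.

\begin{thm}\label{thm:price}
\begin{enumerate}
\item[(i)] For every such verdict and every censoring distribution, valid tests with efficiency at least $\eta$ at all $w_{\lambda,k}$, $\lambda>0$, $k\in\K$, must have $\eta\le\eta^*(\K)$.
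\item[(ii)] Without censoring, the bound is attained by the logic-respecting measure
\[
\theta_p=\left\{\frac{E(T^{Rx})^p}{E(T^C)^p}\right\}^{1/p},\qquad\theta_0=\exp\{E\log T^{Rx}-E\log T^C\},
\]
where $p$ is a maximizer in \eqref{eq:star}. The verdict is $A=\{\theta_p>1\}$, and the test is the two-sample $t$-test on $T^p$, or on $\log T$ if $p=0$.
\item[(iii)] If $\inf\K=0$ or $\sup\K=\infty$, then $\eta^*(\K)=6/\pi^2$, and $p=0$ is a maximizer.
\end{enumerate}
\end{thm}

Remark. Efficiency comparisons between the log-rank test and particular alternatives are given by Tian et al.\ (2018) and by Meng, Tian and Uno (2026). The number $6/\pi^2$ is the classical efficiency of least squares under extreme value errors (see Cox and Hinkley, 1968). What is new is that no logic-respecting measure, however constructed, has a better guarantee. Step 3 below is an invariance argument of Hunt--Stein type, in the form of a fixed ray of a cone (compare Furstenberg, 1965).

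\begin{proof}
We begin with (i), and may assume $\eta>0$. Fix $0<\rho<\sqrt\eta$ and a finite set $\K_0\subset\K$ with smallest element $k_0$. Since $q(w_{\lambda,k})\to1$ as $\lambda\to0$, we can choose the unit of time so that $\eta q(w)\ge\rho^2$ for all $w$ in
\[
\mathcal W=\{w_{\lambda,k}:\lambda\le1,\ k\in\K_0\}.
\]
Put $w_*=w_{1,k_0}$. Write $L^2_0(w)$ for the mean-zero functions in $L^2(w)$. The space $\{d/w:d\in\mathcal V\}$ is dense in it.

\emph{Step 1: power bounds the distance to the null.} For $w\in\mathcal W$, let
\[
N_w=\{d\in\mathcal V:(w+\epsilon d,w)\in B\text{ for all small }\epsilon>0\}.
\]
Because $B$ is convex and contains $(w,w)$, one admissible $\epsilon>0$ suffices for membership, and $N_w$ is a convex cone. For every $d\in\mathcal V$, at least one of $d,-d$ lies in $N_w$. Otherwise $(w\pm\epsilon d,w)\in A$ for small $\epsilon$, and their midpoint $(w,w)$ would lie in $A$.

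Let $d\in N_w$ and $b\in\mathcal V$. Averaging $(w+2\epsilon d,w)$ and $(w+2\epsilon b,w+2\epsilon b)$ shows that $(w+\epsilon(d+b),w+\epsilon b)\in B$ for small $\epsilon$. With $\epsilon=1/\sqrt n$, this null sequence has scores $(d+b)/w$ and $b/w$ in the two arms of the uncensored trial. The PH alternative has scores $hs_w$ and $0$, where $s_w=\Lambda_w-1$ and $\Lambda_w$ is the cumulative hazard.

We use the standard consequence of local asymptotic normality and the Neyman--Pearson lemma (van der Vaart, 1998, Chapters 7, 15 and 25). For two local sequences that are differentiable in quadratic mean, with scores at $L^2$ distance $\Delta$, a test of asymptotic level $\alpha$ along one has asymptotic power at most $\Phi(\Delta-z_\alpha)$ along the other. A test from censored data is a randomized test from uncensored data. Therefore, in the norm of $L^2(w)$,
\[
h^2\rho^2/2\le\|hs_w-(d+b)/w\|^2+\|b/w\|^2 .
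\]
Let $b/w$ tend to $(hs_w-d/w)/2$, and replace $d$ by $hd$. We obtain
\begin{equation}\label{eq:dist}
\|s_w-d/w\|\ge\rho\qquad\text{for all }d\in N_w .
\end{equation}

\emph{Step 2: one score serves all baselines.} By \eqref{eq:dist}, the closure of the cone $\{d/w_*:d\in N_{w_*}\}$ is not all of $L^2_0(w_*)$. So there is a nonzero $u\in L^2_0(w_*)$ with $\int ud\le0$ for all $d\in N_{w_*}$.

Let $w\in\mathcal W$. By \eqref{eq:dom}, $u\in L^2(w)$, and $w_*=\delta w+(1-\delta)f$ for some $\delta\in(0,1)$ and $f\in\D$. Mixing with $(f,f)\in B$ shows that $N_w\subset N_{w_*}$. If $\int ud<0$, then $-d\notin N_{w_*}$, so $-d\notin N_w$, and hence $d\in N_w$.

The closure of $\{d/w:d\in N_w\}$ thus contains the half-space $\{\xi\in L_0^2(w):\Cov_w(u,\xi)\le0\}$. The distance from $s_w$ to this half-space is $\max\{D_w(u),0\}/\sd_w(u)$, where $D_w(u)=\Cov_w(u,\Lambda_w)$. By \eqref{eq:dist},
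\begin{equation}\label{eq:cone}
D_w(u)\ge\rho\,\sd_w(u)\qquad\text{for all }w\in\mathcal W .
\end{equation}

\emph{Step 3: the score may be taken to be a power.} Let $\mathcal H$ be the Hilbert space $L^2(w_*)$ modulo constants, with norm $\sd_{w_*}$. By \eqref{eq:dom}, each $D_w$ and $\sd_w$ is continuous on $\mathcal H$. The solutions of \eqref{eq:cone} therefore form a closed convex cone $\mathcal C$. Its section $\mathcal C_1=\{u\in\mathcal C:D_{w_*}(u)=1\}$ is nonempty, closed, convex and bounded by $1/\rho$. It is thus weakly compact.

For $y\ge0$, define $(Q_yu)(t)=u(e^{-y}t)$. These operators are injective and have norm at most $e^{k_0y/2}$. They form a strongly continuous semigroup on $\mathcal H$, as one checks on continuous functions of compact support. Evaluating $D_w$ or $\sd_w$ at $Q_yu$ amounts to replacing $\lambda$ by $e^{-y}\lambda$. Hence $Q_y\mathcal C\subset\mathcal C$.

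The map $u\mapsto Q_1u/D_{w_*}(Q_1u)$ is a weakly continuous map of $\mathcal C_1$ into itself. By the Schauder--Tychonoff theorem it has a fixed point $u$. Thus $Q_1u=e^{-p}u$ for some real $p$. Put
\[
v=\int_0^1e^{py}Q_yu\,dy .
\]
Then $v\in\mathcal C$ and $D_{w_*}(v)>0$. The integrand has period $1$ in $y$, so $Q_yv=e^{-py}v$ in $\mathcal H$ for every $y\ge0$.

Let $\psi$ be the distributional derivative of $s\mapsto v(e^s)$. It satisfies $\psi(s-y)=e^{-py}\psi(s)$. So $e^{-ps}\psi(s)$ is translation invariant, and hence constant. Modulo constants, $v$ is therefore a nonzero multiple of $t^p$, or of $\log t$ if $p=0$. Since $v\in L^2(w_*)$, we have $p>-k_0/2$.

Now \eqref{eq:cone} for $v$ gives $\eta(p/k)\ge\rho^2$ for all $k\in\K_0$. If $p<0$, the same inequalities hold with $p=0$. The compact sets $\{p\ge0:\eta(p/k)\ge\rho^2\}$, $k\in\K$, thus have the finite intersection property. Hence $\eta^*(\K)\ge\rho^2$, and letting $\rho\uparrow\sqrt\eta$ proves (i).

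\emph{Step 4: attainment.} For $p\ge0$, the measure $\theta_p$ is defined on all of $\D^2$. Each inequality $\theta_p>c$ is linear in the two densities, so $\theta_p$ is logic-respecting. Let $v(t)=t^p$, or $\log t$ if $p=0$. Along the null sequences the mean difference of $v(T)$ is nonpositive, so the $t$-test is valid by the central limit theorem. Along the PH alternative at $w=w_{\lambda,k}$, its statistic is asymptotically normal with variance $1$ and mean
\[
\frac{h\,D_w(v)}{\sqrt2\,\sd_w(v)}=h\sqrt{\eta(p/k)/2}.
\]
This proves (ii). For (iii), let $p>0$. The infimum in \eqref{eq:star} is $0$ if $\inf\K=0$, and it is at most $\eta(0)$ if $\sup\K=\infty$. The choice $p=0$ gives $\eta(0)$.
\end{proof}

Table \ref{tab:price} evaluates the result. The price is small when the shape of the hazard is roughly known, even if its scale is unknown.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
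\hline
$k_{\max}/k_{\min}$ & 1 & 2 & 4 & 10 & $\infty$\\
\hline
Best power, $p/k_{\max}$ & 1 & 0.68 & 0.43 & 0.21 & 0\\
Sample size factor, $1/\eta^*$ & 1 & 1.03 & 1.13 & 1.30 & 1.64\\
\hline
\end{tabular}
\caption{The price of logic relative to the log-rank test for $\K=[k_{\min},k_{\max}]$, from numerical evaluation of \eqref{eq:star}.}\label{tab:price}
\end{table}

\section{Application to the Motivating Example}

Theorem \ref{thm:hr} shows that no reweighting of the HR over follow-up could have guaranteed logical results in the lung cancer trial. Theorem \ref{thm:price} suggests a replacement. In a Weibull subgroup with a common shape in both arms, $T^{Rx}$ is distributed as a multiple of $T^C$. Every $\theta_p$ then equals the ratio of medians recommended by Ding et al., and $\theta_p$ remains logic-respecting when the Weibull model fails.

Their fitted medians under $(Rx,C)$ are $(4.97,2.22)$ for the 51 patients in the 2+ group and $(3.19,2.00)$ for the 15 patients in the 3+ group. Since $\log\theta_0$ mixes linearly, these fitted values give
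\[
\theta_0=\exp\Big\{\frac{51}{66}\log\frac{4.97}{2.22}+\frac{15}{66}\log\frac{3.19}{2.00}\Big\}=2.07
\]
for the combined group. Their ratio of mixture medians is $2.06$. This calculation uses only the published fit and extrapolates it beyond follow-up.

Theorem \ref{thm:test} also gives a time ratio that needs no extrapolation. Define it as the root $c>0$ of
\[
E\min\Big\{\frac{T^{Rx}}{\min(c,1)},\,\tau\Big\}-E\min\big\{\max(c,1)\,T^C,\,\tau\big\}=0 .
\]
The left side depends only on the curves up to $\tau$. It is continuous and strictly decreasing in $c$, positive for small $c$, and negative for large $c$. Each threshold is therefore of the form \eqref{eq:means}, so the root is logic-respecting and testable. It equals $r$ whenever $T^{Rx}$ is distributed as $rT^C$. The truncation is the recensoring device of Robins and Tsiatis (1991).

\section{Discussions}

\subsection{Marginal or stratified?}

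Throughout, efficacy in a population is a function of its two survival curves. A prevalence-weighted average of stratum-specific log HRs is not of this kind, since it depends on the strata chosen. It is logic-respecting for unions of those strata. Within one stratum, however, it is again a function of two curves. Our theorems apply as soon as logic is also required for a marker that subdivides a stratum, including a marker discovered after the trial.

\subsection{Extension and limits of the classification}

We require logic for all populations, and not only for subgroups drawn from a particular model. A measure such as the ratio of medians can be logic-respecting within a model without being so in general. Its guarantee then depends on that model.

The separating functions in Theorems \ref{thm:test} and \ref{thm:rank} leave ties undecided, and discontinuous measures can break those ties by a second criterion. Theorem \ref{thm:hr}(ii) has no such exception.

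The bound in Theorem \ref{thm:price} holds under every independent censoring distribution, but we have proved attainment only without censoring. The exact price for a given censoring distribution may be larger, and it remains open.

\end{document}
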